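\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=28mm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\tr}{\mathsf{T}}
\newcommand{\bep}{{\boldsymbol{\epsilon}}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\oC}{\overline{C}}
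\newcommand{\oG}{\overline{G}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\bdim}{\mathbf{dim}}

\title[Algebraic entropy of mutation loops]{Algebraic entropy of mutation loops and the palindromicity conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the cluster $\A$- and $\X$-transformations of a sign-stable mutation loop both have algebraic entropy equal to the logarithm of the cluster stretch factor, and we determine the degrees of their iterates up to bounded factors. Ishibashi and Kano obtained this equality of entropies assuming their palindromicity conjecture. We disprove that conjecture by a mutation loop on eight vertices whose two entropies are different. We also give formulae for both entropies of an arbitrary mutation loop.
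\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Degree growth of mutation loops}
A sequence of mutations which brings a skew-symmetric exchange matrix $B$ back to itself is a \emph{mutation loop}. A mutation loop $\phi$ defines two birational maps, the cluster transformations $\phi^a$ and $\phi^x$ \cite{FG09}. It also defines a piecewise-linear map of $\bR^N$, the tropicalization of $\phi^x$. The exponential growth rates of the degrees of $(\phi^a)^n$ and $(\phi^x)^n$ are the \emph{algebraic entropies} $\cE^a_\phi$ and $\cE^x_\phi$ in the sense of Bellon--Viallet \cite{BV99}.

Ishibashi and Kano \cite{IK21} studied these numbers for \emph{sign-stable} loops. For such a loop, the tropical orbits of the positive cone and of the negative cone are eventually governed by a single matrix $E_\phi\in GL_N(\bZ)$. Its spectral radius $\lambda_\phi=\rho(E_\phi)$ is the \emph{cluster stretch factor}. With the notation $\check E:=(E^\tr)^{-1}$, their main theorem reads
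\begin{equation}\label{eq:IK}
\log\rho(\check E_\phi)\le\cE^a_\phi\le\log R_\phi,\qquad
\log\rho(E_\phi)\le\cE^x_\phi\le\log R_\phi,
\end{equation}
where $R_\phi=\max\{\rho(E_\phi),\rho(\check E_\phi)\}$. They conjectured that, for every presentation matrix $E$ of every mutation loop, $E$ and $\check E$ have the same characteristic polynomial up to sign \cite[Conjecture 3.13]{IK21}. This \emph{palindromicity conjecture} would turn \eqref{eq:IK} into $\cE^a_\phi=\cE^x_\phi=\log\lambda_\phi$. They proved it when $B$ is invertible.

\subsection{The main theorems}
Our first result is this equality, with no further hypothesis and in a sharper form. We write $a_n\lesssim b_n$ if $a_n/b_n$ is bounded for $n\ge1$, and $a_n\asymp b_n$ if also $b_n\lesssim a_n$.

\begin{thm}\label{thm:A}
Let $\phi$ be a mutation loop with a representation path which is sign-stable on $\Omega^{\mathrm{can}}$ (Definition \ref{d:stable}). Then $\rho(\check E_\phi)=\rho(E_\phi)$ and
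\[
\cE^a_\phi=\cE^x_\phi=\log\lambda_\phi .
\]
More precisely,
\[
\deg(\phi^a)^n\asymp\deg(\phi^x)^n\asymp n^{d-1}\lambda_\phi^n,
\]
where $d$ is the largest size of a Jordan block of $E_\phi$ with an eigenvalue of modulus $\lambda_\phi$.
\end{thm}

In particular, the cluster stretch factor never depends on the sign-stable path or on its initial vertex.

The second result applies to all mutation loops. Let $l^+=(1,\dots,1)^\tr$, and let $\|\cdot\|$ be the largest absolute value of an entry of a vector or matrix. Write $E_{\phi^n}(w)$ for the presentation matrix of $\phi^n$ at a point $w$ with strict sign. All presentation matrices of $\phi$ induce the same automorphism $\Psi_\phi$ of $\bR^N/\im B$. We put $\rho(\Psi_\phi)=1$ if this space is zero.

\begin{thm}\label{thm:B}
For any mutation loop $\phi$, the following limits exist and
\begin{align*}
\cE^a_\phi&=\lim_{n\to\infty}\frac1n\log\max_w\|\check E_{\phi^n}(w)\|,\\
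\cE^x_\phi&=\lim_{n\to\infty}\frac1n\log\max\{\|\phi^n(l^+)\|,\|\phi^{-n}(l^+)\|\}.
\end{align*}
Moreover
\[
\cE^x_\phi=\max\{\cE^a_\phi,\cE^a_{\phi^{-1}}\}=\max\{\cE^a_\phi,\log\rho(\Psi_\phi)\}.
\]
In particular $\cE^a_\phi\le\cE^x_\phi$, with equality whenever $\dim\ker B\le2$.
\end{thm}

The third result shows that the inequality can be strict. Thus Theorem \ref{thm:A} could not have been reached through the palindromicity conjecture, and the equality $\cE^a_\phi=\cE^x_\phi$ does not extend to all loops.

\begin{thm}\label{thm:C}
The palindromicity conjecture is false. There is a mutation loop $\phi$ of a quiver with eight vertices, none of whose presentation matrices has a palindromic or anti-palindromic characteristic polynomial. It satisfies
\[
\cE^a_\phi=2\log\alpha<2\log\beta=\cE^x_\phi,
\]
where $\alpha=2.912\ldots$ and $\beta=3.490\ldots$ are the largest roots of $u^3-2u^2-3u+1$ and $u^3-3u^2-2u+1$ respectively. Some of its presentation matrices $E$ have $\rho(\check E)=\alpha^2$ and $\rho(E)=\beta^2$.
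\end{thm}

The bound $\dim\ker B\le2$ in Theorem \ref{thm:B} is optimal; see Remark \ref{r:corank}.

The proof of Theorem \ref{thm:A} rests on an integer attached to a path of mutations, which we call its \emph{defect}. It is the number of positive signs along the path on the positive cone, minus the same number on the negative cone. It stays bounded under iteration of a sign-stable loop. We show that the defect bounds the number of break points of the tropical $F$-polynomials on a line. It therefore bounds the length of Harder--Narasimhan filtrations of the corresponding modules over the Jacobian algebra. This limits the size of their endomorphism algebras, and forces the $C$-, $G$- and $F$-matrices to grow at the same rate.

\subsection{Related topics and open problems}

\paragraph{\textbf{Earlier results on entropy}}
Fordy and Hone \cite{FH14} studied the entropy of loops of length one through tropical recurrences. After \cite{IK21}, the entropies were computed for pseudo-Anosov mapping classes \cite{IK20} and for the Donaldson--Thomas transformations of acyclic quivers \cite{IK24}. More recently, Can \cite{Can26} reduced the degree growth of recurrences with the Laurent property to max-linear sequences, and \cite{GKQR26} determined the dynamical degrees of plane maps arising from mutations.

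\smallskip
\paragraph{\textbf{Sources of the methods}}
As in \cite{IK21}, we estimate degrees through the separation formulae and $F$-matrices. The formula for $\cE^x_\phi$ uses Cao's $F$-invariant \cite{Cao23}. The relation between Harder--Narasimhan filtrations, polytopes and $F$-polynomials comes from \cite{BKT14,Fei23}. The numerical description of torsion classes that we need is of the kind found in \cite{BST19}, and the behavior of semistable modules under mutation was studied in \cite{Mou19}. Our counterexample is a product of the reflections along oriented cycles constructed in \cite{GS18,IIO21,MOT23}. The point we add is that their Cartan matrix need not be symmetrizable.

\smallskip
\paragraph{\textbf{What remains open}}
We do not know whether the whole characteristic polynomial of $E_\phi$ is (anti-)palindromic in the sign-stable case. Nor do we know whether, for an arbitrary loop, the maximum over $w$ in the formula for $\cE^a_\phi$ can be restricted to $w=\pm l^+$. Like \cite{IK21}, we treat only skew-symmetric exchange matrices.

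\subsection{Organization of the paper}
Section \ref{sec:prelim} fixes the notation and lists the known results on cluster algebras that we use. Section \ref{sec:defect} introduces the defect, and Section \ref{sec:F} bounds the $F$-matrix in terms of it. Theorems \ref{thm:A} and \ref{thm:B} are proved in Section \ref{sec:entropy}, and Theorem \ref{thm:C} in Section \ref{sec:example}.

\section{Cluster transformations and their tropicalizations}\label{sec:prelim}

We keep the conventions of \cite{IK21}. The standard basis of $\bR^N$ is $e_1,\dots,e_N$. We put $[a]_+=\max\{a,0\}$, and apply this operation and inequalities to vectors entrywise.

\subsection{Seed patterns and mutation loops}
To each vertex $t$ of the $N$-regular tree, with edges labeled by $1,\dots,N$, is attached a skew-symmetric integer matrix $B^{(t)}$. Consider an edge from $t$ to $t'$ labeled by $k$, and write $B=(b_{ij})=B^{(t)}$ and $B'=B^{(t')}$.

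For $\epsilon\in\{+,-\}$, let $E_{k,\epsilon}=E^{(t)}_{k,\epsilon}$ agree with the identity matrix except in the $k$-th column. That column has $-1$ in position $k$ and $[\epsilon b_{ik}]_+$ in position $i\ne k$. Then $E_{k,\epsilon}^2=1$, and the matrix mutation is $B'=E_{k,\epsilon}BE_{k,\epsilon}^\tr$ for either sign. We have $E^{(t')}_{k,-\epsilon}=E^{(t)}_{k,\epsilon}$ and
\begin{equation}\label{eq:E}
B'\check E_{k,\epsilon}=E_{k,\epsilon}B,\qquad
E_{k,+}-E_{k,-}=Be_ke_k^\tr,\qquad
\check E_{k,-}-\check E_{k,+}=e_ke_k^\tr B .
\end{equation}
The cluster transformations along the edge are given by
\[
A'_k=A_k^{-1}\Big(\prod_jA_j^{[b_{kj}]_+}+\prod_jA_j^{[-b_{kj}]_+}\Big),\qquad X'_k=X_k^{-1},
\]
and by $A'_i=A_i$ and $X'_i=X_i(1+X_k^{-\sgn b_{ik}})^{-b_{ik}}$ for $i\ne k$. They are intertwined by the ensemble map $p^*X_i=\prod_jA_j^{b_{ij}}$.

Let $\gamma:t_0\to t_h$ be a path with vertices $t_0,\dots,t_h$ and labels $k_0,\dots,k_{h-1}$. Its initial segment ending at $t_m$ is $\gamma_{\le m}$, and its reverse is $\gamma^{-1}$. If $B^{(t_h)}=B^{(t_0)}$, then $\gamma$ represents a (horizontal) mutation loop $\phi$, and $\phi^a,\phi^x$ are the composites of the cluster transformations along $\gamma$. Repeating the labels gives a path $\gamma^n$ representing $\phi^n$, for $n\in\bZ$. A loop which involves a permutation of indices has a horizontal power, so it is enough to treat horizontal loops.

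The degree of a rational function is the larger of the degrees of its numerator and denominator in lowest terms. The degree of a rational map is the largest degree of a component. For $z=a,x$ we put
\[
\cE^z_\phi:=\limsup_{n\to\infty}\frac1n\log\deg(\phi^z)^n .
\]

\subsection{Signs and sign stability}
The tropical $\X$-transformation $\mu_k:\bR^N\to\bR^N$ is given by $\mu_k(w)=E_{k,\epsilon}w$ whenever $\epsilon w_k\ge0$. Let $\mu_\gamma$ be the composite along $\gamma$. For a loop we denote it also by $\phi$.

The \emph{sign} $\bep_\gamma(w)\in\{+,0,-\}^h$ has as its $m$-th entry the sign of the $k_m$-th coordinate of $\mu_{\gamma_{\le m}}(w)$, for $0\le m<h$. It is \emph{strict} if it contains no $0$. The points with strict sign form an open dense set. For $\bep\in\{+,-\}^h$ put
\[
E^\bep_\gamma:=E^{(t_{h-1})}_{k_{h-1},\epsilon_{h-1}}\cdots E^{(t_0)}_{k_0,\epsilon_0}.
\]
We call $\bep$ \emph{compatible} with $w$ if it agrees with all nonzero entries of $\bep_\gamma(w)$. In that case $\mu_\gamma(w)=E^\bep_\gamma w$. If $\bep_\gamma(w)=\bep$ is strict, $E^\bep_\gamma$ is the \emph{presentation matrix} at $w$.

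Let $\cC^+$ and $\cC^-$ be the open positive and negative orthants, let $\Omega^{\mathrm{can}}=\cC^+\cup\cC^-$, and let $l^\pm=\pm(1,\dots,1)^\tr$.

\begin{dfn}[\cite{IK21}]\label{d:stable}
A representation path $\gamma$ of $\phi$ is \emph{sign-stable} on $\Omega^{\mathrm{can}}$ if there is a strict sign $\bep$ such that, for each $w\in\Omega^{\mathrm{can}}$, we have $\bep_\gamma(\phi^n(w))=\bep$ for all large $n$. We then put $E_\phi:=E^\bep_\gamma$ and $\lambda_\phi:=\rho(E_\phi)$.
\end{dfn}

\subsection{Separation formulae and the \texorpdfstring{$C$-, $G$-, $F$}{C-, G-, F}-matrices}
Let $\bc_{\gamma,j}$, $\bg_{\gamma,j}$ and $\sF_{\gamma,j}(y)$ be the $c$-vectors, $g$-vectors and $F$-polynomials at the end of $\gamma$, with respect to its initial vertex \cite{FZ07}. Let $\bff_{\gamma,j}$ be the vector of degrees of $\sF_{\gamma,j}$ in $y_1,\dots,y_N$. These vectors are the \emph{rows} of matrices $C_\gamma$, $G_\gamma=\check C_\gamma$ and $F_\gamma$. A bar indicates the same object for the opposite pattern $t\mapsto-B^{(t)}$. We often omit $\gamma$.

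The polynomials start from $\sF_j=1$. A mutation at $k$ changes only $\sF_k$, by the rule
\begin{equation}\label{eq:Frec}
\sF_k\sF'_k=\sum_{\epsilon=\pm}y^{[-\epsilon\bc_k]_+}\prod_j\sF_j^{[-\epsilon b_{kj}]_+}.
\end{equation}
We use the following known facts.

\begin{enumerate}
\item[(F1)] Each $c$-vector is sign-coherent \cite{DWZ10}. The sign of $\gamma$ is strict and constant on each of $\cC^+$ and $\cC^-$, with presentation matrices $C_\gamma$ and $\oC_\gamma$ respectively. On $\cC^+$ it consists of the signs of the mutated $c$-vectors \cite[Lemma 3.8, Corollary 3.9]{IK21}.

\item[(F2)] The polynomial $\sF_j$ has non-negative coefficients and constant term $1$, and it contains the monomial $y^{\bff_j}$ \cite{DWZ10,LS15}. The separation formulae \cite{FZ07} read
\[
A^{(t_h)}_j=A^{\bg_j}\,\sF_j(p^*X),\qquad X^{(t_h)}_i=X^{\bc_i}\prod_j\sF_j(X)^{b^{(t_h)}_{ij}} .
\]

\item[(F3)] We have $C_{\gamma^{-1}}=\oG_\gamma^\tr$ and $\oC_{\gamma^{-1}}=G_\gamma^\tr$ \cite{NZ12}. We have $\overline F_\gamma=F_\gamma$ and $F_{\gamma^{-1}}=F_\gamma^\tr$ \cite{FuGy19}.

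\item[(F4)] The non-constant polynomials among $\sF_1,\dots,\sF_N$ are irreducible and pairwise distinct \cite[Section 6]{CKQ}.

\item[(F5)] We have $\|G_\gamma\|\le1+(1+N\|B^{(t_0)}\|)\|F_\gamma\|$. Indeed, by \cite{DWZ10}, a non-initial cluster variable comes from a representation $M$ whose dimension vector is its $f$-vector. The $k$-th entry of its $g$-vector is $\dim K-\dim M(k)$ for a subspace $K\subset\bigoplus_{k\to l}M(l)$.

\item[(F6)] For a polynomial $\sF$, let $\sF[v]$ be the maximum of $\langle m,v\rangle$ over its exponents $m$. For cluster variables $u,u'$, the number $\sF_u[\bg_{u'}]+\sF_{u'}[\bg_u]$ is independent of the initial vertex \cite{Cao23}.
\end{enumerate}

Let $\gamma\delta$ be a path $\gamma$ followed by a path $\delta$. Take $u$ at the end of $\delta$ and $u'$ at the start of $\gamma$, and evaluate the number in (F6) both at the start of $\gamma$ and at the start of $\delta$. This gives
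\[
(F_{\gamma\delta})_{jl}=\sF_{\delta,j}[\bg_{\gamma^{-1},l}]+\sF_{\gamma^{-1},l}[\bg_{\delta,j}].
\]
Together with (F3), we obtain
\begin{equation}\label{eq:cao}
\|F_{\gamma\delta}\|\le N\big(\|F_\delta\|\,\|G_{\gamma^{-1}}\|+\|F_\gamma\|\,\|G_\delta\|\big).
\end{equation}

\subsection{Tropical \texorpdfstring{$F$}{F}-polynomials}
Put $\varphi_j(w):=\sF_{\gamma,j}[-w]$ and $\varphi_\gamma:=(\varphi_1,\dots,\varphi_N)^\tr$. Each $\varphi_j$ is a convex piecewise-linear function.

For $\bep\in\{+,-\}^h$ we define a matrix $P^\bep_\gamma$ recursively. It is $0$ for the constant path, and a mutation at $k$ with sign $\epsilon$ replaces $P$ by
\begin{equation}\label{eq:P}
P'=\check E_{k,\epsilon}P+e_k[-\epsilon\bc_k]_+ .
\end{equation}
Here $\bc_k$ is the $c$-vector before the mutation.

\begin{lem}\label{l:P}
For every $\bep\in\{+,-\}^h$ we have
\[
E^\bep_\gamma=C_\gamma+B^{(t_h)}P^\bep_\gamma,\qquad
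\check E^\bep_\gamma=G_\gamma+P^\bep_\gamma B^{(t_0)} .
\]
If $\bep$ is compatible with $w$, then $\varphi_\gamma(w)=-P^\bep_\gamma w$.
\end{lem}

\begin{proof}
We use induction on $h$. Let $B,C,G,P$ denote the matrices before the last mutation, which is at $k$ with sign $\epsilon$. For either sign we have
\[
C'=E_{k,\epsilon}C+Be_k[-\epsilon\bc_k]_+,\qquad
G'=\check E_{k,\epsilon}G-e_k[-\epsilon\bc_k]_+B^{(t_0)} .
\]
Indeed, these hold by (F1) when $\epsilon$ is the sign of $\bc_k$. The right-hand sides do not depend on $\epsilon$, by \eqref{eq:E} and the resulting identity $BG=CB^{(t_0)}$. Since $B'e_k=-Be_k$, it follows that
\[
C'+B'P'=E_{k,\epsilon}(C+BP),\qquad G'+P'B^{(t_0)}=\check E_{k,\epsilon}(G+PB^{(t_0)}).
\]
This proves the two matrix identities.

Next, \eqref{eq:Frec} gives
\[
\varphi'_k(w)=-\varphi_k(w)+\max_{\eta=\pm}\Big(\sum_j[-\eta b_{kj}]_+\varphi_j(w)-[-\eta\bc_k]_+w\Big).
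\]
The term with $\eta=+$ minus the term with $\eta=-$ equals $e_k^\tr(C+BP)w$. This is the coordinate which defines the last entry of $\bep_\gamma(w)$. Hence the maximum is attained at $\eta=\epsilon$, and $\varphi'(w)=-P'w$.
\end{proof}

\section{The defect of a path}\label{sec:defect}

\subsection{Definition and wall-crossing}
Let $\nu(\bep)$ be the number of entries $+$ in a sign $\bep$, and put $\nu_\gamma(w):=\nu(\bep_\gamma(w))$.

\begin{dfn}
The \emph{defect} of $\gamma$ is $\kappa(\gamma):=\nu_\gamma(l^+)-\nu_\gamma(l^-)$.
\end{dfn}

We call $w\in\bR^N$ \emph{generic} if the lattice $\{c\in\bZ^N\mid\langle c,w\rangle=0\}$ is zero. We call $w$ a \emph{wall point} if this lattice has rank one, and then call a generator of it a \emph{normal}. Tropical mutations act at each point by matrices in $GL_N(\bZ)$, so they preserve both notions. In particular a generic point has strict sign.

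\begin{lem}\label{l:wall}
Let $w_0$ be a wall point with normal $c$. Near $w_0$, the sign of $\gamma$ takes a constant strict value $\bep^\pm$ on each side $\pm\langle c,w\rangle>0$. Put $q:=\nu(\bep^+)-\nu(\bep^-)$.
\begin{enumerate}
\item The vector $c':=\check E^\bep_\gamma c$ is the same for all $\bep$ compatible with $w_0$, and
\[
P^{\bep^+}_\gamma-P^{\bep^-}_\gamma=q\,c'c^\tr .
\]
\item We have $qc'\le0$ and $qc\ge0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\bep$ be compatible with $w_0$, and write $E_m,P_m$ for the matrices attached to $\gamma_{\le m}$ and the first $m$ entries of $\bep$. Suppose that the $m$-th entry of $\bep_\gamma(w_0)$ is $0$, and put $k=k_m$. The $k$-th row of $E_m$ is a primitive integer vector which annihilates $w_0$. Hence
\begin{equation}\label{eq:row}
e_k^\tr E_m=\eta c^\tr\quad\text{with }\eta=\pm1 .
\end{equation}
By induction on $m$, the sign is therefore strict and constant on each side near $w_0$. Both $\bep^+$ and $\bep^-$ are compatible with $w_0$.

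(1) Suppose that $\epsilon_m=+$ in the situation above, and let $\bep'$ be obtained by changing this entry to $-$. We indicate the matrices for $\bep'$ by a prime. By \eqref{eq:P}, \eqref{eq:E} and Lemma \ref{l:P},
\[
P'_{m+1}-P_{m+1}=e_ke_k^\tr\big(B^{(t_m)}P_m+C_{\gamma_{\le m}}\big)=e_ke_k^\tr E_m=\eta\,e_kc^\tr .
\]
The $k$-th rows of $E_{m+1}$ and $E'_{m+1}$ both equal $-\eta c^\tr$. Thus $\check E_{m+1}c=\check E'_{m+1}c=-\eta e_k$, and
\[
P_{m+1}-P'_{m+1}=(\check E_{m+1}c)\,c^\tr .
\]
The remaining steps multiply the vector $\check E_{m+1}c$ and this difference on the left by the same matrices. So $\check E^\bep_\gamma c=\check E^{\bep'}_\gamma c=c'$ and $P^\bep_\gamma-P^{\bep'}_\gamma=c'c^\tr$. Any two compatible signs are connected by such changes and their inverses, and (1) follows.

(2) The components of $\varphi_\gamma$ are convex, and $\varphi_\gamma(w)=-P^{\bep^+}_\gamma w$ on an open set. Hence $\varphi_\gamma(w)\ge-P^{\bep^+}_\gamma w$ everywhere. For $w$ near $w_0$ with $\langle c,w\rangle<0$, this gives
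\[
0\le\big(P^{\bep^+}_\gamma-P^{\bep^-}_\gamma\big)w=q\,c'\langle c,w\rangle .
\]
Therefore $qc'\le0$.

We apply this inequality to $\gamma^{-1}$ at the wall point $\mu_\gamma(w_0)$, which has normal $c'$. Near $w_0$ we have $\langle c',\mu_\gamma(w)\rangle=\langle c,w\rangle$, so the two sides correspond. The sign of $\gamma^{-1}$ at $\mu_\gamma(w)$ is obtained by reversing and negating $\bep_\gamma(w)$, and its presentation matrix is the inverse one. Hence $(q,c,c')$ is replaced by $(-q,c',c)$, and we get $-qc\le0$.
\end{proof}

\subsection{Monotonicity along lines}

\begin{prop}\label{p:line}
Let $w$ be generic, and put $w(\tau)=w+\tau l^+$ for $\tau\in\bR$.
\begin{enumerate}
\item The map $\tau\mapsto\varphi_\gamma(w(\tau))$ has at most $\kappa(\gamma)$ break points. At each of them, $w(\tau)$ is a wall point with non-strict sign.
\item We have $\nu_\gamma(l^-)\le\nu_\gamma(w)\le\nu_\gamma(l^+)$.
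\end{enumerate}
\end{prop}

\begin{proof}
If two independent integer vectors annihilated $w(\tau)$, a nonzero integer combination of them would annihilate $l^+$, and hence $w$. So each $w(\tau)$ is generic or a wall point. For the same reason, no rational hyperplane contains the line. The points with non-strict sign lie in finitely many rational hyperplanes, so the line contains only finitely many of them. Between these points the sign is constant and $\varphi_\gamma$ is linear.

At such a point, choose the normal $c$ with $\langle c,l^+\rangle>0$. As $\tau$ increases through it, $\nu_\gamma$ changes by the number $q$ of Lemma \ref{l:wall}. Part (2) of that lemma gives $q\langle c,l^+\rangle\ge0$, so $q\ge0$. By part (1), there is no break if $q=0$. Finally, $w(\tau)$ lies in $\cC^-$ for $\tau\ll0$ and in $\cC^+$ for $\tau\gg0$. Hence the numbers $q$ add up to $\kappa(\gamma)$, and both assertions follow.
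\end{proof}

\begin{cor}\label{c:sym}
We have $\kappa(\gamma)\ge0$ and $\kappa(\gamma^{-1})=\kappa(\gamma)$. The defect is unchanged when the pattern is replaced by its opposite.
\end{cor}

\begin{proof}
By Proposition \ref{p:line}(2), $\kappa(\gamma)$ is the difference between the maximum and the minimum of $\nu_\gamma$ over generic points. For generic $w$ we have $\nu_{\gamma^{-1}}(\mu_\gamma(w))=h-\nu_\gamma(w)$. In the opposite pattern, the number of positive signs at $-w$ is also $h-\nu_\gamma(w)$.
\end{proof}

\section{Estimate of the \texorpdfstring{$F$}{F}-matrix}\label{sec:F}

Let $Q^{(t)}$ be the quiver with $[b^{(t)}_{ij}]_+$ arrows from $i$ to $j$. The aim of this section is the following bound. The length of the path does not enter into the constant.

\begin{thm}\label{t:bound}
Let $\gamma:t_0\to t_h$ be any path. Let $D$ be the number of oriented paths of length less than $2^{\kappa(\gamma)}N$ in $Q^{(t_h)}$, including those of length zero. Then
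\[
\|F_\gamma\|\le D\,\|\oC_\gamma\| .
\]
\end{thm}

\subsection{Categorification}
Choose a non-degenerate potential on $Q^{(t_0)}$ over $\bC$ \cite{DWZ08}, and mutate it along $\gamma$. Let $\Gamma^{(t)}$ be the complete Ginzburg dg algebra at $t$ and $\mathsf D^{(t)}$ its derived category. The Jacobian algebra $J^{(t)}=H^0\Gamma^{(t)}$ is a quotient of the completed path algebra. Let $\mathsf A^{(t)}\subset\mathsf D^{(t)}$ be the category of finite-dimensional $J^{(t)}$-modules.

We choose the side of the modules so that they are representations of $Q^{(t)}$. The simple modules then satisfy $\dim\Ext^1(S_i,S_j)=[b^{(t)}_{ij}]_+$. For $w\in\bR^N$ and a module $X$ we write $w(X):=\langle\bdim X,w\rangle$. We need two known results.

\begin{enumerate}
\item[(C1)] (Keller--Yang \cite{KY11}.) For an edge from $t$ to $t'$ labeled by $k$, and for each sign $\epsilon$, there is a triangle equivalence $\mathsf D^{(t')}\to\mathsf D^{(t)}$ which identifies $\mathsf A^{(t')}$ with a tilt of $\mathsf A^{(t)}$. This tilt has the torsion pair $(\add S_k[1],{}^\perp S_k)$ for $\epsilon=+$, and $(S_k^\perp,\add S_k[-1])$ for $\epsilon=-$. Here ${}^\perp S_k$ and $S_k^\perp$ are the $\Hom$-orthogonal subcategories in $\mathsf A^{(t)}$. The $i$-th simple object of the tilt has class $\sum_j(E_{k,\epsilon})_{ij}[S_j]$.

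\item[(C2)] (Nagao \cite{Nag13} and Plamondon \cite{Pla11}, building on \cite{DWZ10}; see \cite[Section 7]{Kel12}.) There is a triangle equivalence $\mathsf D^{(t_h)}\to\mathsf D^{(t_0)}$ under which the standard indecomposable summands of $\Gamma^{(t_h)}$ go to objects $T_1,\dots,T_N$ with the following properties. Each $T_j$ is the cone of a morphism in $\add\Gamma^{(t_0)}$. The module $M_j:=H^0(T_j)$ is finite-dimensional. For $X\in\mathsf A^{(t_0)}$,
\begin{equation}\label{eq:euler}
\dim\Hom(T_j,X)-\dim\Hom(T_j,X[1])=-\overline{\bg}_j\bdim X .
\end{equation}
Finally $\sF_j=\sum_e\chi(\mathrm{Gr}_e(M_j))y^e$, where $\mathrm{Gr}_e$ is the variety of submodules with dimension vector $e$. In particular $\bdim M_j=\bff_j^\tr$.
\end{enumerate}
Some references use $T_j[-1]$, and quotients in place of submodules. The latter change amounts to passing to the opposite pattern.

Put $T=\bigoplus_jT_j$ and $M=\bigoplus_jM_j$. Then $\End(T)\cong J^{(t_h)}$ and $\Hom(T,T[1])=0$. Let
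\[
\mathsf T:=\{X\in\mathsf A^{(t_0)}\mid\Hom(T,X[1])=0\}.
\]
The next lemma collects standard consequences.

\begin{lem}\label{l:std}
\begin{enumerate}
\item We have $\Hom(T_j,X)=\Hom(M_j,X)$ for $X\in\mathsf A^{(t_0)}$. The class $\mathsf T$ contains $M$ and is closed under quotients.
\item The map $J^{(t_h)}\cong\End(T)\to\End(M)$ is surjective.
\item Let $w=\sum_ja_j\overline{\bg}_j^\tr$ with all $a_j>0$. A module $X$ lies in $\mathsf T$ if and only if $w(Y)<0$ for all nonzero quotients $Y$ of $X$.
\item For all $w\in\bR^N$, $\varphi_j(w)$ is the maximum of $-w(L)$ over the submodules $L\subset M_j$.
\end{enumerate}
\end{lem}

\begin{proof}
The object $T$ has no cohomology in positive degrees. This gives the first assertion of (1), and a triangle $T'\to T\to M\to T'[1]$ with $T'$ in negative degrees. Since $T$ is a cone of a morphism in $\add\Gamma^{(t_0)}$, we have $\Hom(T,Z)=0$ whenever $Z$ has cohomology only in degrees $\le-2$. Taking $Z=T'[1]$ gives (2). Taking $Z=T'[2]$ gives $M\in\mathsf T$. Taking $Z=L[2]$ for a module $L$ shows that $\mathsf T$ is closed under quotients.

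(3) If $0\ne Y\in\mathsf T$, then $-\oG\bdim Y$ is non-negative by \eqref{eq:euler}, and it is nonzero because $\oG$ is invertible. So $w(Y)<0$. Conversely, let $X'\subset X$ be the sum of the images of all maps $M\to X$. Then $X'\in\mathsf T$, so every map $T\to X/X'$ lifts to $X$ and is therefore zero. By \eqref{eq:euler}, $w(X/X')\ge0$. If $w$ is negative on all nonzero quotients of $X$, this forces $X=X'\in\mathsf T$.

(4) Every exponent of $\sF_j$ is the dimension vector of a submodule. Let $w$ be generic. The submodules maximizing $-w$ all have the same dimension vector, and they are closed under sums. So there is just one of them, and its dimension vector is an exponent of $\sF_j$. The general case follows by continuity.
\end{proof}

\subsection{Semistable modules on a wall}
A module $X$ is \emph{$w$-semistable} if $w(X)=0$ and $w(L)\ge0$ for all submodules $L$. Equivalently, $w(X)=0$ and $w(Y)\le0$ for all quotients $Y$.

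\begin{lem}\label{l:ss}
Let $w$ be a wall point at which the sign of $\gamma$ is not strict. If $X\ne0$ is a $w$-semistable module in $\mathsf A^{(t_0)}$, then $\End(X)$ is a full matrix algebra over $\bC$.
\end{lem}

\begin{proof}
First consider one mutation at $k$ with $\epsilon:=\sgn w_k\ne0$. Let $\mathsf A'$ be the corresponding tilt in (C1). The linear form $w$ has coordinates $E_{k,\epsilon}w=\mu_k(w)$ on the simple objects of $\mathsf A'$. We claim that $X$ lies in $\mathsf A'$ and is semistable there.

If $\epsilon=+$, then $S_k$ is not a quotient of $X$, so $X\in{}^\perp S_k\subset\mathsf A'$. Let $0\to L\to X\to Y\to0$ be exact in $\mathsf A'$. Since ${}^\perp S_k$ is a torsion-free class in $\mathsf A'$, it contains $L$. We get an exact sequence of modules
\[
0\to H^{-1}Y\to L\to X,\qquad H^{-1}Y\in\add S_k .
\]
Hence $w(L)\ge0$. If $\epsilon=-$, then dually $X$ and $Y$ lie in $S_k^\perp$. The exact sequence $X\to Y\to H^1L\to0$, with $H^1L\in\add S_k$, gives $w(Y)\le0$. This proves the claim.

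Let $m$ be the first position at which $\bep_\gamma(w)$ is $0$. By the claim, $X$ corresponds under a triangle equivalence to a $\mu_{\gamma_{\le m}}(w)$-semistable module $X'$ in $\mathsf A^{(t_m)}$. The point $\mu_{\gamma_{\le m}}(w)$ is a wall point with normal $e_{k_m}$. So $X'$ is supported at the vertex $k_m$. The quiver has no loops, hence $X'$ is a direct sum of copies of $S_{k_m}$.
\end{proof}

\subsection{Proof of Theorem \ref{t:bound}}
Write $\kappa=\kappa(\gamma)$. If $M_j\neq0$, the algebra $\End(M_j)$ is local, since by Lemma \ref{l:std}(2) it is a quotient of the local algebra $\End(T_j)$.

\begin{prop}\label{p:nil}
For every $j$ we have $(\rad\End(M_j))^{2^\kappa}=0$.
\end{prop}

\begin{proof}
We may assume $M_j\ne0$. Put $R=\End(M_j)$. Choose a generic point $w$ in the open cone of Lemma \ref{l:std}(3). Let
\[
M_j=L_0\supsetneq L_1\supsetneq\dots\supsetneq L_r=0
\]
be the Harder--Narasimhan filtration for the slope $-w(X)/\dim X$. Its factors $Y_a=L_a/L_{a+1}$ have slopes $\tau_0<\dots<\tau_{r-1}$. Each $Y_a$ is $(w+\tau_al^+)$-semistable, and each $L_a$ is preserved by $R$. By Lemma \ref{l:std}(4),
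\[
\varphi_j(w+\tau l^+)=\sum_a[\tau_a-\tau]_+\dim Y_a .
\]
So the $\tau_a$ are break points. Proposition \ref{p:line} gives $r\le\kappa$, and Lemma \ref{l:ss} shows that each $\End(Y_a)$ is a full matrix algebra.

Since $M_j\in\mathsf T$, we have $\tau_0>0$. Every nonzero quotient of $L_a$ has slope at least $\tau_a>0$. Hence all the $L_a$ lie in $\mathsf T$, by Lemma \ref{l:std}(3). In particular $\Hom(T_j,L_{a+1}[1])=0$, so
\begin{equation}\label{eq:lift}
\Hom(M_j,L_a)\to\Hom(M_j,Y_a)\quad\text{is surjective.}
\end{equation}

Consider the ideals $I_a:=\Hom(M_j,L_a)$ of $R$ and the algebra maps $\pi_a:R\to\End(Y_a)$. We claim that $\pi_a(I_a)$ is a left ideal of $\End(Y_a)$. Indeed, let $f\in I_a$ and $u\in\End(Y_a)$. By \eqref{eq:lift}, the composite
\[
M_j\xrightarrow{f}L_a\to Y_a\xrightarrow{u}Y_a
\]
lifts to some $f'\in I_a$, and then $\pi_a(f')=u\,\pi_a(f)$.

For $a=0$ this shows that $\pi_0$ is surjective. Its kernel is $I_1$. Since $R$ is local and $\End(Y_0)$ is simple, $I_1=\rad R$.

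For $1\le a<r$, the left ideal $\pi_a(I_a)$ therefore consists of nilpotent elements. A matrix algebra has no such left ideal except $0$. So every element of $I_a$ maps $L_a$ into $L_{a+1}$, which gives $I_a^2\subset I_{a+1}$. Hence $(\rad R)^{2^{r-1}}\subset I_r=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:bound}]
A path of length $2^\kappa N$ in $Q^{(t_h)}$ visits some vertex $j$ more than $2^\kappa$ times. It thus contains a product of $2^\kappa$ cycles of positive length based at $j$. Each of these cycles maps into $\rad\End(M_j)$, so the path maps to zero in $\End(M)$ by Proposition \ref{p:nil}. Lemma \ref{l:std}(2) now gives $\dim\End(M)\le D$.

Let $H$ be the matrix with entries $H_{ij}=\dim\Hom(M_i,M_j)$. Since $M_j\in\mathsf T$, formula \eqref{eq:euler} says that $H=-\oG F^\tr$. As $\oG^{-1}=\oC^\tr$, we get $F^\tr=-\oC^\tr H$, and hence
\begin{equation}\label{eq:FC}
\|F_\gamma\|\le\dim\End(M)\cdot\|\oC_\gamma\|\le D\,\|\oC_\gamma\| .\qedhere
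\end{equation}
\end{proof}

\section{Algebraic entropy of cluster transformations}\label{sec:entropy}

Let $\gamma$ represent a mutation loop $\phi$, and put $B=B^{(t_0)}$. For $n\in\bZ$, a superscript $(n)$ refers to the path $\gamma^n$. For $n\ge0$ put
\[
a_n:=\max_w\|\check E_{\phi^n}(w)\|,\qquad f_n:=1+\|F^{(n)}\|=1+\|F^{(-n)}\|,
\]
where $w$ runs over the points at which $\gamma^n$ has strict sign. By (F5), applied also to the opposite pattern, and by (F3),
\begin{equation}\label{eq:allF}
\|C^{(\pm n)}\|,\ \|\oC^{(\pm n)}\|,\ \|G^{(\pm n)}\|,\ \|\oG^{(\pm n)}\|\ \lesssim\ f_n .
\end{equation}

\subsection{Degrees of the iterates}

\begin{prop}\label{p:deg}
We have
\[
\|G^{(n)}\|\le a_n\asymp\deg(\phi^a)^n\lesssim f_n\asymp\deg(\phi^x)^n .
\]
\end{prop}

\begin{proof}
The first inequality follows by taking $w=l^+$.

By (F2), the exponents of the Laurent polynomial $A^{(n)}_j$ are exactly the vectors $\bg_j+m^\tr B$, where $m$ runs over the exponents of $\sF_j$. At a point $w$ with strict sign $\bep$, the function $\varphi_j$ is locally linear. So, by Lemma \ref{l:P}, the $j$-th row of $P^\bep$ is a vertex of the Newton polytope of $\sF_j$. Every vertex occurs in this way, because such points are dense.

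Since $\check E^\bep=G+P^\bep B$, we conclude that $a_n$ is the largest absolute value of an exponent in $A^{(n)}_1,\dots,A^{(n)}_N$. Hence $a_n\le\deg(\phi^a)^n\le2Na_n$. The same formula, with $0\le P^\bep\le F^{(n)}$ and \eqref{eq:allF}, gives $a_n\lesssim f_n$.

The separation formula and \eqref{eq:allF} give $\deg(\phi^x)^n\lesssim f_n$. By (F2) and (F4), there is no cancellation in the separation formula for $X^{(n)}_i$. So $\deg X^{(n)}_i\ge\|\bff_j\|$ whenever $b_{ij}\ne0$. If the $j$-th column of $B$ is zero, then $\sF_j$ is $1$ or $1+y_j$. In all cases $\|F^{(n)}\|\le\deg(\phi^x)^n$.
\end{proof}

\subsection{Loops of bounded defect}

\begin{thm}\label{t:bounded}
Suppose that $\kappa(\gamma^n)$ is bounded for $n\ge1$. Then
\[
\deg(\phi^a)^n\asymp\deg(\phi^x)^n\asymp\|C^{(n)}\|\asymp\|G^{(n)}\| .
\]
The same holds for every mutation loop if $Q^{(t_0)}$ has a non-degenerate potential with finite-dimensional Jacobian algebra.
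\end{thm}

\begin{proof}
Apply Theorem \ref{t:bound} to $\gamma^n$ in the opposite pattern, and to $\gamma^{-n}$. By Corollary \ref{c:sym} these paths have bounded defect. They end at the quiver $Q^{(t_0)}$ or its opposite, so the constants $D$ are bounded. Using (F3), we get
\[
f_n\lesssim\|C^{(n)}\|,\qquad f_n\lesssim\|\oC^{(-n)}\|=\|G^{(n)}\| .
\]
The assertion now follows from \eqref{eq:allF} and Proposition \ref{p:deg}.

Under the second hypothesis, choose the potentials so that the one at the \emph{end} of the path is the given one, or its opposite. By Lemma \ref{l:std}(2), $\dim\End(M)$ is then bounded by the dimension of a fixed Jacobian algebra. The first inequality in \eqref{eq:FC} gives the same two estimates.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Choose $n_0$ such that $\gamma$ has the stable sign at both $\phi^m(l^+)$ and $\phi^m(l^-)$ for all $m\ge n_0$. Then
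\[
\kappa(\gamma^n)=\sum_{m=0}^{n-1}\big(\nu_\gamma(\phi^m(l^+))-\nu_\gamma(\phi^m(l^-))\big)\le n_0h ,
\]
so Theorem \ref{t:bounded} applies. By (F1), for $n\ge n_0$ we have
\[
C^{(n)}=E_\phi^{\,n-n_0}C^{(n_0)},\qquad G^{(n)}=\check E_\phi^{\,n-n_0}G^{(n_0)} .
\]
The matrices $C^{(n_0)}$ and $G^{(n_0)}$ are invertible. Therefore
\[
\deg(\phi^a)^n\asymp\deg(\phi^x)^n\asymp\|\check E_\phi^{\,n}\|\asymp\|E_\phi^{\,n}\|\asymp n^{d-1}\lambda_\phi^n ,
\]
where the last step uses the Jordan normal form. Taking $n$-th roots gives the remaining assertions.
\end{proof}

\subsection{Arbitrary mutation loops}
By \eqref{eq:E} we have $E^\bep_\gamma B=B\check E^\bep_\gamma$. So $E^\bep_\gamma$ preserves $\im B$, and $\check E^\bep_\gamma$ preserves $\ker B$. By Lemma \ref{l:P}, the map $\Psi_\phi$ induced on $\bR^N/\im B$ does not depend on $\bep$. The restriction of $\check E^\bep_\gamma$ to the dual space $\ker B$ is the inverse transpose of $\Psi_\phi$. In particular
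\begin{equation}\label{eq:psi}
\log\rho(\Psi_\phi^{-1})\le\cE^a_\phi,\qquad\log\rho(\Psi_\phi)\le\cE^x_\phi ,
\end{equation}
by Proposition \ref{p:deg} and \eqref{eq:allF}.

\begin{proof}[Proof of Theorem \ref{thm:B}]
The chain rule gives $a_{n+m}\le Na_na_m$. By \eqref{eq:cao} and \eqref{eq:allF}, $f_{n+m}\le Kf_nf_m$ for a constant $K$. By Fekete's lemma and Proposition \ref{p:deg},
\[
\frac1n\log a_n\to\cE^a_\phi,\qquad\frac1n\log f_n\to\cE^x_\phi .
\]
The first limit is the formula for $\cE^a_\phi$.

Put $g_n:=\max\{\|G^{(n)}\|,\|G^{(-n)}\|\}$. From \eqref{eq:cao} and \eqref{eq:allF} we get
\[
f_{2n}/f_n\lesssim g_n\lesssim f_n .
\]
Both outer terms have exponential growth rate $\cE^x_\phi$, so
\begin{equation}\label{eq:gn}
\frac1n\log g_n\to\cE^x_\phi .
\end{equation}
The opposite pattern has the same $f_n$, and $\|\oG^{(\pm n)}\|=\|C^{(\mp n)}\|$. Hence \eqref{eq:gn} also holds with $C$ in place of $G$. Sign coherence gives $\|\phi^{\pm n}(l^+)\|=\|C^{(\pm n)}l^+\|\asymp\|C^{(\pm n)}\|$. This proves the formula for $\cE^x_\phi$.

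Proposition \ref{p:deg}, applied to $\phi$ and $\phi^{-1}$, gives
\[
g_n\lesssim\max\{\deg(\phi^a)^n,\deg(\phi^a)^{-n}\}\lesssim f_n .
\]
Thus $\cE^x_\phi=\max\{\cE^a_\phi,\cE^a_{\phi^{-1}}\}$.

Put $\theta:=\max\{\cE^a_\phi,\log\rho(\Psi_\phi)\}$. We already know that $\theta\le\cE^x_\phi$. For the converse, by \eqref{eq:gn} and $\|G^{(n)}\|\le a_n$, it suffices to show that $\|G^{(-n)}\|=\|\oC^{(n)}\|$ has growth rate at most $\theta$. We have $\oC^{(n)}=E_{n-1}\cdots E_0$, where $E_m:=E_\phi(\phi^m(l^-))$ ranges over a finite set. In a basis adapted to $\im B$, write
\[
E_m=\begin{pmatrix}U_m&V_m\\0&\Psi_\phi\end{pmatrix}.
\]
The product $E=E_{n-1}\cdots E_m$ is a presentation matrix of $\phi^{n-m}$ and satisfies $EB=B\check E$. So $\|U_{n-1}\cdots U_m\|\le K'a_{n-m}$ for a constant $K'$. The nonzero blocks of $\oC^{(n)}$ are
\[
U_{n-1}\cdots U_0,\qquad\sum_{m=0}^{n-1}U_{n-1}\cdots U_{m+1}V_m\Psi_\phi^m,\qquad\Psi_\phi^n .
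\]
Each has growth rate at most $\theta$, as required.

Finally, $\Psi_\phi$ is an automorphism of a lattice, so $\det\Psi_\phi=\pm1$. If $\dim\ker B\le2$, this implies $\rho(\Psi_\phi)=\rho(\Psi_\phi^{-1})$. Then \eqref{eq:psi} gives $\theta=\cE^a_\phi$.
\end{proof}

\section{A counterexample to the palindromicity conjecture}\label{sec:example}

\subsection{Reflections}
For an integer vector $v\in\ker B$, write $z^v\cdot A:=(z^{v_i}A_i)_i$. This action preserves the fibers of $p$. The exchange relation is homogeneous for it, so the cluster $\A$-transformation at $k$ carries it to the action of $\check E_{k,\epsilon}v$, for either sign $\epsilon$.

The following is the simplest case of the reflections of \cite{GS18,IIO21,MOT23}.

\begin{lem}\label{l:pair}
Suppose that rows $i$ and $j$ of $B$, with $i\neq j$, are negatives of each other. Then $\delta:=e_i+e_j$ lies in $\ker B$. The mutations at $i$ and $j$, followed by the transposition $(i\,j)$, preserve $B$. The resulting $\A$-transformation is $A\mapsto W(A)^\delta\cdot A$, where
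\[
W=\frac1{A_iA_j}\Big(\prod_lA_l^{[b_{il}]_+}+\prod_lA_l^{[-b_{il}]_+}\Big).
\]
\end{lem}

\begin{proof}
The hypothesis gives $b_{ij}=0$ and $B\delta=0$. Outside the rows and columns $i,j$, the changes made by the two mutations cancel. The rows and columns $i,j$ are negated, which is the same as exchanging them. The two mutations have the same exchange binomial, so $A'_j=A_iW$ and $A'_i=A_jW$.
\end{proof}

\subsection{The example}
Let $N=8$ and
\[
B=\begin{pmatrix*}[r]
0&1&0&-1&1&-1&0&0\\
-1&0&1&0&-1&1&1&-1\\
0&-1&0&1&1&-1&0&0\\
1&0&-1&0&-1&1&-1&1\\
-1&1&-1&1&0&0&1&-1\\
1&-1&1&-1&0&0&-1&1\\
0&-1&0&1&-1&1&0&0\\
0&1&0&-1&1&-1&0&0
\end{pmatrix*}.
\]
Its kernel contains
\[
\delta_1=e_1+e_2+e_3+e_4,\qquad\delta_2=e_5+e_6,\qquad\delta_3=e_7+e_8 .
\]
Lemma \ref{l:pair} applies to the pairs $\{5,6\}$ and $\{7,8\}$. Call the resulting loops $R_2$ and $R_3$.

After the mutations at $1$ and $3$, rows $2$ and $4$ become
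\[
(1,0,-1,0,0,0,1,-1)\qquad\text{and}\qquad(-1,0,1,0,0,0,-1,1),
\]
and $\delta_1$ becomes $e_2+e_4$. Let $R_1$ be the loop which mutates at $1$ and $3$, applies Lemma \ref{l:pair} to $\{2,4\}$, and mutates at $1$ and $3$ again.

Then $R_s(A)=W_s(A)^{\delta_s}\cdot A$ for $s=1,2,3$, where
\begin{gather*}
W_1=\frac1{A_2A_4}\Big(\frac{A_2A_5+A_4A_6}{A_1}\,A_7+\frac{A_4A_5+A_2A_6}{A_3}\,A_8\Big),\\
W_2=\frac{A_2A_4A_7+A_1A_3A_8}{A_5A_6},\qquad
W_3=\frac{A_4A_6+A_2A_5}{A_7A_8}.
\end{gather*}
Each $W_s$ is homogeneous of some weight $\omega_s(v)$ for the action of $v\in\ker B$. The formulae give
\begin{equation}\label{eq:cartan}
\big(\omega_s(\delta_r)\big)_{s,r}=\begin{pmatrix*}[r]-2&1&1\\2&-2&1\\1&1&-2\end{pmatrix*}.
\end{equation}
This is the negative of a non-symmetrizable generalized Cartan matrix. Its diagonal shows that each $R_s$ is an involution.

The loop $R_s$ acts on $\ker B$ by $\sigma_s(v)=v+\omega_s(v)\delta_s$. So it preserves the span $V$ of $\delta_1,\delta_2,\delta_3$ and acts trivially on $\ker B/V$. In the basis $\delta_1,\delta_2,\delta_3$ of $V$,
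\[
\sigma:=\sigma_1\sigma_2\sigma_3=\begin{pmatrix*}[r]3&1&-2\\3&0&-1\\1&1&-1\end{pmatrix*},\qquad
\det(u-\sigma)=u^3-2u^2-3u+1 .
\]
The eigenvalues are $\alpha=2.912\ldots$, $-1.198\ldots$ and $\beta^{-1}=0.286\ldots$. Thus $\rho(\sigma)=\alpha$ and $\rho(\sigma^{-1})=\beta$.

Put $\psi:=R_1\circ R_2\circ R_3$ and $\phi:=\psi^2$. The transpositions cancel in the square. So $\phi$ is a horizontal loop, represented by the path $\gamma$ with labels
\[
(7,8,5,6,1,3,2,4,1,3,\ \ 8,7,6,5,1,3,4,2,1,3).
\]

\begin{proof}[Proof of Theorem \ref{thm:C}]
Let $\bep$ be any strict sign, and put $E=E^\bep_\gamma$. We have $\check E^\tr B\check E=B$, so $\check E$ acts symplectically on $\bR^8/\ker B$. The multiset of its eigenvalues on this quotient is invariant under inversion. On $\ker B/V$ it is the identity. On $V$ it is $\sigma^2$, whose eigenvalues are not invariant under inversion. Hence $E$ and $\check E$ have different multisets of eigenvalues. This proves the assertion on characteristic polynomials.

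Next we compute the entropies. By induction,
\[
\psi^n(A)=z_1^{\delta_1}\cdot z_2^{\delta_2}\cdot z_3^{\delta_3}\cdot A ,
\]
where each $z_s$ is a Laurent monomial in $W_1(A),W_2(A),W_3(A)$. Indeed, applying $R_s$ multiplies $z_s$ by $W_s(A)\prod_rz_r^{\omega_s(\delta_r)}$. Let $Z_n$ be the matrix whose $s$-th row lists the exponents of $z_s$. Then $Z_{n+1}=\sigma Z_n+Z_1$, so $\deg\psi^n\lesssim\alpha^n$. Together with \eqref{eq:psi}, this gives $\cE^a_\phi=2\log\alpha$. The same argument for $\psi^{-1}=R_3\circ R_2\circ R_1$ gives $\cE^a_{\phi^{-1}}=2\log\beta$. By Theorem \ref{thm:B}, $\cE^x_\phi=2\log\beta$.

Finally, $p\circ\phi^a=p$, so the tropical map $\phi$ fixes $\im B$ pointwise. The map $\mu_{\gamma_{\le m}}$ sends $\im B$ homeomorphically onto $\im B^{(t_m)}$, and $B^{(t_m)}$ has no zero row. So the sign of $\gamma$ is strict on a dense open subset of $\im B$. At such a point the presentation matrix $E$ is the identity on $\im B$. Its remaining eigenvalues are those of $\Psi_\phi$, namely $1$ and the eigenvalues of $\sigma^{-2}$. Therefore $\rho(E)=\beta^2$ and $\rho(\check E)=\alpha^2$.
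\end{proof}

\begin{rem}\label{r:corank}
The kernel of $B$ is spanned by $V$ and $e_1-e_8$. Add a ninth vertex with arrows $8\to9\to7$. The three loops $R_s$ persist. The only change in the functions $W_s$ is a factor $A_9$ in the second monomial of $W_3$, so \eqref{eq:cartan} and both entropies are unchanged. The new exchange matrix has kernel $V$. Hence $\cE^a_\phi<\cE^x_\phi$ already occurs with $\dim\ker B=3$.
\end{rem}

\end{document}
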